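\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sgn}{\mathop{\rm sgn}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\rowdet}{\mathop{\hbox{\rm row-det}}\nolimits}
\newcommand{\coldet}{\mathop{\hbox{\rm col-det}}\nolimits}
\newcommand{\symdet}{\mathop{\hbox{\rm sym-det}}\nolimits}
\newcommand{\scrs}{\mathcal{S}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\psibar}{\bar{\psi}}
\newcommand{\adg}{a^{\dagger}}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\ber}{\int \mathcal{D}(\psi,\psibar)\,}
\newcommand{\Er}{\mathcal{E}^{\rightarrow}}
\newcommand{\El}{\mathcal{E}^{\leftarrow}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\def\proof{\par\medskip\noindent{\sc Proof.\ }}
\def\proofof#1{\par\bigskip\noindent{\sc Proof of #1.\ }}
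\newcommand{\qed}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Noncommutative Cauchy--Binet formulae\\
from a single anticommutation relation\\[4mm]
\large\bf A short proof of the oscillator representation,\\
and a correction to the Grassmann representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the identity of Caracciolo and Sportiello
\[
\coldet X \,\coldet Y
= \bra{0} \coldet\big(aA + X(I-\adg B)^{-1}Y\big) \ket{0}\,,
\]
in its general rectangular form and under the original hypotheses. Here
$X$ is a Manin matrix, $[X_{ij},Y_{k\ell}]=-A_{i\ell}B_{kj}$, and $a$,
$\adg$ are the operators of a harmonic oscillator. After contraction with
Grassmann variables, the columns of the matrix on the right anticommute
with those of $X(I-\adg B)^{-1}$, and the identity follows at once. No
enumeration of lattice paths is needed.

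We also derive the companion formula in terms of a Berezin integral,
without the Campbell--Baker--Hausdorff formula. Its exponential must in
general be an ordered one, as a $3\times3$ example shows. The ordinary
exponential is correct when $Y$ is commutative or $B$ is scalar.
\end{abstract}

\section{Introduction}

\subsection{Cauchy--Binet formulae in a noncommutative ring}

Let $X$ and $Y$ be matrices of sizes $n\times m$ and $m\times n$ over a
ring $R$ with unit. When $R$ is commutative, the Cauchy--Binet theorem
states that
\be
\sum_L \det X_{[n],L}\,\det Y_{L,[n]} = \det(XY)\,.
\ee
Here and below $[n]=\{1,\dots,n\}$, and $L$ runs over the $n$-element
subsets of $[m]$. For general $R$ the order of the factors in a
determinant has to be specified. We use
\begin{align}
\coldet M &:= \sum_{\sigma\in\scrs_n}\sgn(\sigma)\,
   M_{\sigma(1)1}\cdots M_{\sigma(n)n}\,,
\qquad \rowdet M := \coldet M^{\rm T}\,,\\
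\symdet M &:= \frac1{n!}\sum_{\tau\in\scrs_n}\sgn(\tau)\coldet M^\tau\,,
\qquad (M^\tau)_{ij}:=M_{i\,\tau(j)}\,.
\end{align}
The last of these requires $\Q\subseteq R$, and is invariant under
transposition. A matrix $M$ is \emph{row-pseudo-commutative}, or a
\emph{Manin matrix}, if
\be
\label{eq.manin}
[M_{ij},M_{k\ell}]=[M_{kj},M_{i\ell}]
\quad\hbox{and}\quad [M_{ij},M_{kj}]=0
\qquad\hbox{for all } i,j,k,\ell\,.
\ee
It is \emph{column-pseudo-commutative} if $M^{\rm T}$ satisfies
\eqref{eq.manin}.

Throughout the paper we assume that
\be
\label{eq.XY}
[X_{ij},Y_{k\ell}]=-A_{i\ell}B_{kj}
\qquad\hbox{for all } i,j,k,\ell\,,
\ee
where $A$ is an $n\times n$ matrix over $R$ and $B$ is an $m\times m$
matrix with central entries. Two further conditions will be imposed where
indicated:
\begin{align}
\label{eq.XA}
[X_{ij},A_{k\ell}]&=[X_{kj},A_{i\ell}]
\qquad\hbox{for all } i,j,k,\ell\,;\\
\label{eq.YA}
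[Y_{ij},A_{k\ell}]&=[Y_{i\ell},A_{kj}]
\qquad\hbox{for all } i,j,k,\ell\,.
\end{align}
For $B=I$ and $X$ a Manin matrix, Caracciolo, Sokal and Sportiello
\cite{CSS} proved that
\be
\label{eq.CSS}
\sum_L \coldet X_{[n],L}\,\coldet Y_{L,[n]}
=\coldet\big(XY+A\diag(n-1,\dots,1,0)\big)\,,
\ee
which contains the classical identity of Capelli \cite{Capelli}.
Caracciolo and Sportiello \cite{CS} then treated arbitrary $B$, and gave
two expressions for the left-hand side, one bosonic and one fermionic.
These two expressions are our subject. References to \cite{CS} follow the
numbering of its arXiv version.

\subsection{The oscillator representation}
\label{ssec.osc}

Let $a$ and $\adg$ commute with $R$ and satisfy $[a,\adg]=1$. We realize
them on formal power series in a variable $u$:
\be
\adg=u\,,\qquad a=\partial_u\,,\qquad \ket0=1\,,\qquad
\bra0=\hbox{evaluation at }u=0\,.
\ee
For a word $W$ in $a$ and $\adg$, the expectation $\bra0 W\ket0$ is an
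integer. It vanishes unless the two letters occur equally often, so the
expectations below are finite sums. It is unchanged if $W$ is reversed and
its two letters are exchanged, because $u$ and $\partial_u$ are adjoint
for the symmetric form $\langle u^p,u^q\rangle=p!\,\delta_{pq}$.

The main theorem of \cite{CS}, Proposition~1.2 there, is the following.

\begin{prop}
\label{prop.osc}
Let $R$ be any ring, and assume \eqref{eq.XY}.
\begin{itemize}
\item[(a)] If $X$ is row-pseudo-commutative and \eqref{eq.XA} holds, then
\be
\label{eq.osca}
\sum_L \coldet X_{[n],L}\,\coldet Y_{L,[n]}
=\bra0\coldet\big(aA+X(I-\adg B)^{-1}Y\big)\ket0\,.
\ee
\item[(b)] If $Y$ is column-pseudo-commutative and \eqref{eq.YA} holds,
then
\be
\label{eq.oscb}
\sum_L \rowdet X_{[n],L}\,\rowdet Y_{L,[n]}
=\bra0\rowdet\big(\adg A+X(I-aB)^{-1}Y\big)\ket0\,.
\ee
\item[(c)] In particular, suppose that entries of $X$ in different rows
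commute, that entries of $Y$ in different columns commute, and that
\eqref{eq.XA} and \eqref{eq.YA} hold. Then both right-hand sides equal
$\sum_L\det X_{[n],L}\det Y_{L,[n]}$.
\end{itemize}
\end{prop}

In \cite{CS}, part (c) is presented as a special case of (a) and (b), and
\eqref{eq.XA}, \eqref{eq.YA} are not repeated in it. They cannot simply be
dropped: see Section~\ref{ssec.ex1}.

The original proof, the only one we know in this generality, starts from
the left-hand side and moves the entries of $Y$ to the left one at a time.
It encodes the resulting terms by {\L}ukasiewicz paths, solves a recursion
for their multiplicities, and identifies these with oscillator
expectations. We start from the right-hand side and keep the resolvent
$(I-uB)^{-1}$ unexpanded. The terms produced by \eqref{eq.XY} then cancel
those produced by $\partial_u$ (Lemma~\ref{lem.key}), and nothing is left
to count.

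The ingredients have precedents. Exterior algebra is a standard tool for
Capelli identities, see e.g.\ \cite{IU}, and Chervov, Falqui and Rubtsov
\cite[Section~6]{CFR} used it to reprove and extend \eqref{eq.CSS}. Our
plan of commuting each column through a product of Grassmann linear forms
is theirs. Determinants containing $\partial_u$ and a resolvent come from
Talalaev's work on the Gaudin model \cite{Tal}. In the Weyl algebra, with
the resolvent of a diagonal matrix, Mukhin, Tarasov and Varchenko
\cite[Section~2.5]{MTV} proved a Capelli identity by pairing off
commutator terms against derivative terms. This is the closest antecedent
of Lemma~\ref{lem.key}. Their identity was reproved in \cite{CF}, and
extended to Jordan blocks in \cite{VY}, through Schur complements in a
larger Manin matrix, a method that uses the commutation relations among the
entries of $Y$. What we add is the observation that the cancellation is a
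single anticommutation relation, valid in any ring and with no assumption
on the commutators of $Y$ with itself.

\subsection{The Grassmann representation}

Let $\psibar_i,\psi_i$, $i\in[n]$, be Grassmann variables commuting with
$R$. The Berezin integral $\int\mathcal D(\psi,\psibar)$ extracts the
coefficient of
\be
\label{eq.top}
\psibar_1\psi_1\cdots\psibar_n\psi_n
=\psibar_1\cdots\psibar_n\,\psi_n\cdots\psi_1\,.
\ee
Put
\be
\omega:=\psibar A\psi\,,\qquad f_k:=\psibar XB^kY\psi\,,\qquad
F(s):=\sum_{k\ge0}s^k\omega^kf_k\,.
\ee
For $\Q\subseteq R$, the \emph{ordered exponential} of $F$ is
\be
\label{eq.ordexp}
\Er:=\sum_{r\ge0}\ \int_{0\le s_1\le\dots\le s_r\le1}
F(s_1)\cdots F(s_r)\,ds_1\cdots ds_r\,,
\ee
and $\El$ is defined in the same way with the factors in reverse order. By
nilpotency all sums are finite and all integrands are polynomials.

\begin{prop}
\label{prop.grass}
Let $\Q\subseteq R$, and assume \eqref{eq.XY}, \eqref{eq.XA} and
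\eqref{eq.YA}.
\begin{itemize}
\item[(a)] If $X$ is row-pseudo-commutative, then
\be
\label{eq.grassa}
\sum_L\coldet X_{[n],L}\,\symdet Y_{L,[n]}=\ber\Er\,.
\ee
\item[(b)] If $Y$ is column-pseudo-commutative, then
\be
\label{eq.grassb}
\sum_L\symdet X_{[n],L}\,\rowdet Y_{L,[n]}=\ber\El\,.
\ee
\item[(c)] If the $f_k$ commute with each other, then
\be
\label{eq.plain}
\begin{split}
\Er=\El
&=\exp\bigg(\sum_{k\ge0}\frac{(\psibar A\psi)^k}{k+1}\,
   \psibar XB^kY\psi\bigg)\\
&=\exp\bigg(-\psibar X\,\frac{\ln(I-\omega B)}{\omega B}\,Y\psi\bigg)\,.
\end{split}
\ee
The $f_k$ do commute when $X$ is row-pseudo-commutative and $Y$ is
column-pseudo-commutative, and also when $B$ is a scalar matrix.
\end{itemize}
In (a) and (b), $\symdet$ equals $\coldet$ if the matrix concerned is
row-pseudo-commutative, and $\rowdet$ if it is column-pseudo-commutative.
\end{prop}

Proposition~1.4 of \cite{CS} asserts \eqref{eq.grassa} for $X$ and $Y$
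both row-pseudo-commutative, and \eqref{eq.grassb} for both
column-pseudo-commutative, but with the ordinary exponential
\eqref{eq.plain} on the right. \emph{In that generality the assertion is
false}, as we show in Section~\ref{ssec.ex2}. Its proof applies a
Campbell--Baker--Hausdorff formula \cite[Proposition~7.1]{CS} that
requires the $f_k$ to commute, and the hypotheses do not ensure this.
Proposition~\ref{prop.grass} gives the correct formula under those
hypotheses, and under weaker ones. It yields the formula as printed
whenever the $f_k$ commute. For (a) this includes all commutative $Y$,
which are the only realizations of the hypotheses known to the authors of
\cite{CS}.

\medskip

Section~\ref{sec.comm} translates the hypotheses into Grassmann notation.
Proposition~\ref{prop.osc} is proved in Section~\ref{sec.osc}, and
Proposition~\ref{prop.grass} in Section~\ref{sec.grass}.
Section~\ref{sec.ex} contains the two counterexamples. None of the results
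quoted above is used in the proofs.

\section{Commutators in Grassmann notation}
\label{sec.comm}

The facts in this section are standard, and we include their proofs. Write
$\{\cdot,\cdot\}$ for the anticommutator, and set
\be
\Psi:=\psibar_1\cdots\psibar_n\,,\qquad
x_j:=(\psibar X)_j=\sum_i\psibar_iX_{ij}\,,\qquad
\alpha_\ell:=(\psibar A)_\ell\,.
\ee
For an $n\times n$ matrix $M$ over any ring, expanding the product gives
\be
\label{eq.coldet}
(\psibar M)_1\cdots(\psibar M)_n=\Psi\,\coldet M\,.
\ee

\begin{lemma}
\label{lem.dict}
\begin{itemize}
\item[(a)] Relation \eqref{eq.XY} gives
$[Y_{k\ell},x_j]=\alpha_\ell B_{kj}$, and \eqref{eq.XA} gives
$\{x_j,\alpha_\ell\}=0$.
\item[(b)] If $X$ is row-pseudo-commutative, then $\{x_j,x_k\}=0$,
$x_j^2=0$, and
\be
\label{eq.CB}
\sum_{k_1,\dots,k_n\in[m]}x_{k_1}\cdots x_{k_n}\,Y_{k_11}\cdots Y_{k_nn}
=\Psi\sum_L\coldet X_{[n],L}\,\coldet Y_{L,[n]}\,.
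\ee
\end{itemize}
\end{lemma}

\proof
The first relation is \eqref{eq.XY} multiplied by $\psibar_i$ and summed
over $i$. For $v,w\in R^n$ we have
\be
\label{eq.anti}
\{\psibar v,\psibar w\}
=\sum_{i<k}\psibar_i\psibar_k\big([v_i,w_k]-[v_k,w_i]\big)\,,
\qquad
(\psibar v)^2=\sum_{i<k}\psibar_i\psibar_k\,[v_i,v_k]\,.
\ee
Taking for $v$ and $w$ columns of $X$ or $A$ gives the other relations.
Hence the terms of \eqref{eq.CB} with a repeated index vanish. In any
other term, $k_i=\lambda_{\sigma(i)}$ for a unique set
$L=\{\lambda_1<\dots<\lambda_n\}$ and a unique $\sigma\in\scrs_n$, and
$x_{k_1}\cdots x_{k_n}=\sgn(\sigma)\,\Psi\coldet X_{[n],L}$ by
\eqref{eq.coldet}. The sum over $\sigma$ produces $\coldet Y_{L,[n]}$.
\qed

Parts (b) of both propositions will be obtained from parts (a) by reading
all products backwards. For a $p\times q$ matrix $M$ over $R$, let $M^*$
be the $q\times p$ matrix over the opposite ring $R^{\rm op}$ with entries
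$M^*_{ij}:=M_{p+1-j,\,q+1-i}$. Directly from the definitions,
\be
\label{eq.star}
(MN)^*=N^*M^*\,,\qquad \coldet M^*=\rowdet M\,,\qquad
\symdet M^*=\symdet M\,,
\ee
where products of starred matrices and their determinants are computed in
$R^{\rm op}$. The \emph{reflection}
\be
\label{eq.refl}
(X,Y,A,B)\longmapsto(Y^*,X^*,A^*,B^*)
\ee
preserves \eqref{eq.XY} and exchanges \eqref{eq.XA} with \eqref{eq.YA}.
Moreover, $M^*$ is row-pseudo-commutative exactly when $M$ is
column-pseudo-commutative.

\section{The identity in the Weyl--Heisenberg algebra}
\label{sec.osc}

Assume the hypotheses of Proposition~\ref{prop.osc}(a). We work with
operators on power series in $u$ whose coefficients lie in the Grassmann
algebra over $R$. Each such series acts by left multiplication. Define
\be
G:=(I-uB)^{-1}\,,\qquad M:=A\,\partial_u+XGY\,,\qquad \xi_j:=(xG)_j\,,
\ee
so that $M$ is the matrix in \eqref{eq.osca}. Its contracted columns are
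\be
D_\ell:=(\psibar M)_\ell
=\alpha_\ell\,\partial_u+\sum_k\xi_kY_{k\ell}\,.
\ee

\begin{lemma}
\label{lem.key}
For all $j$ and $\ell$, $\ \{D_\ell,\xi_j\}=0$.
\end{lemma}

\proof
The coefficients of $G$ are central. So, by Lemma~\ref{lem.dict}, the
$\xi_j$ anticommute with each other and with the $\alpha_\ell$, and
$[Y_{k\ell},\xi_j]=\alpha_\ell(BG)_{kj}$. Since $dG/du=GBG$, we also have
$[\partial_u,\xi_j]=(\xi BG)_j$. Therefore
\begin{align*}
\{D_\ell,\xi_j\}
&=\alpha_\ell\,[\partial_u,\xi_j]+\sum_k\xi_k\,[Y_{k\ell},\xi_j]\\
&=\sum_k\big(\alpha_\ell\,\xi_k+\xi_k\,\alpha_\ell\big)(BG)_{kj}=0\,.
\tag*{$\Box$}
\end{align*}

\proofof{Proposition~\ref{prop.osc}}
(a) Let $c\in R$. As $c$ does not depend on $u$, applying $D_\ell$ to it
gives $\sum_k\xi_kY_{k\ell}\,c$. Now move $D_\ell$ to the right through
$p$ factors $\xi$, apply it to $c$, and move the new factor $\xi_k$ back
to the left. Each of the two moves gives a sign $(-1)^p$, so
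\be
D_\ell\big(\xi_{j_1}\cdots\xi_{j_p}\,c\big)
=\sum_k\xi_k\,\xi_{j_1}\cdots\xi_{j_p}\,Y_{k\ell}\,c\,.
\ee
Starting from $\ket0=1$ and using this for $\ell=n,n-1,\dots,1$, we get
\be
D_1\cdots D_n\ket0
=\sum_{k_1,\dots,k_n}\xi_{k_1}\cdots\xi_{k_n}\,Y_{k_11}\cdots Y_{k_nn}\,.
\ee
Set $u=0$, so that $\xi_k$ becomes $x_k$. The left-hand side is then
$\Psi\,\bra0\coldet M\ket0$ by \eqref{eq.coldet}, and the right-hand side
is \eqref{eq.CB}. Comparing the coefficients of $\Psi$ proves
\eqref{eq.osca}.

(b) Apply (a) to the reflected matrices \eqref{eq.refl}. By
\eqref{eq.star} this gives \eqref{eq.oscb}, except that each word in $a$
and $\adg$ appears reversed and with its two letters exchanged. As noted
in Section~\ref{ssec.osc}, its expectation is the same.

(c) Here $X$ is row- and $Y$ is column-pseudo-commutative, so both (a) and
(b) apply. The factors in each monomial of a minor of $X$ or $Y$ commute,
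so the two left-hand sides coincide.
\qed

For $B=I$ the operator $M$ sends $(1-u)^{-p}$ to $(1-u)^{-p-1}(XY+pA)$.
Column $j$ acts with $p=n-j$, so the right-hand side of \eqref{eq.osca}
reduces to that of \eqref{eq.CSS}.

\section{The identity in the Grassmann algebra}
\label{sec.grass}

In this section $\Q\subseteq R$, and \eqref{eq.XY}, \eqref{eq.XA},
\eqref{eq.YA} hold. Put $y_k:=(Y\psi)_k$, so that $f_p=\sum_k(xB^p)_ky_k$.

\begin{lemma}
\label{lem.f}
The element $\omega$ commutes with all $x_j$, $y_k$ and $f_p$. If $X$ is
row-pseudo-commutative, then
\be
\label{eq.ff}
[f_p,f_q]=-\sum_{j,k}(xB^p)_j\,(xB^q)_k\,\{y_j,y_k\}\,.
\ee
\end{lemma}

\proof
Each $x_j$ anticommutes with $\alpha_\ell$ and with $\psi_\ell$, hence
commutes with $\omega=\sum_\ell\alpha_\ell\psi_\ell$. By \eqref{eq.YA} and
the analogue of \eqref{eq.anti} for $\psi$, each $y_k$ anticommutes with
$(A\psi)_i$, hence commutes with $\omega=\sum_i\psibar_i(A\psi)_i$. Next,
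\eqref{eq.XY} gives $\{y_j,x_k\}=-\omega B_{jk}$, and so
\[
f_pf_q=-\omega f_{p+q+1}-\sum_{j,k}(xB^p)_j\,(xB^q)_k\,y_jy_k\,.
\]
Subtract the same relation with $p$ and $q$ exchanged, and use that the
$x$'s anticommute.
\qed

\proofof{Proposition~\ref{prop.grass}}
(a) Set $f(u):=\sum_ku^kf_k$ and
\be
H:=\sum_\ell D_\ell\psi_\ell=\omega\,\partial_u+f(u)\,.
\ee
We compute $\bra0e^H\ket0$ in two ways. The first is the symmetrization of
\cite[Section~8]{CS}. Only $H^n/n!$ contributes to the Berezin integral.
Since the $\psi$'s anticommute with the $D$'s,
\[
H^n=\sum_{\tau\in\scrs_n}\sgn(\tau)\,D_{\tau(1)}\cdots D_{\tau(n)}\,
\psi_n\cdots\psi_1
=n!\,(\symdet M)\,\Psi\,\psi_n\cdots\psi_1\,.
\]
For each $\tau$ the matrices $X,Y^\tau,A^\tau,B$ satisfy the hypotheses of
Proposition~\ref{prop.osc}(a), and the corresponding operator matrix is
$M^\tau$. In view of \eqref{eq.top},
\be
\label{eq.sym}
\ber\bra0e^H\ket0=\bra0\symdet M\ket0
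=\sum_L\coldet X_{[n],L}\,\symdet Y_{L,[n]}\,.
\ee

The second way is the method of characteristics. The series
$g(t,u):=e^{tH}\ket0$ is a polynomial in $t$, and satisfies
\[
\partial_tg=\omega\,\partial_ug+f(u)\,g\,,\qquad g(0,u)=1\,.
\]
Its coefficients lie in the $\Q$-algebra generated by $\omega$ and the
$f_k$. In this algebra $\omega$ is nilpotent, and central by
Lemma~\ref{lem.f}, so we may substitute $u=s\omega$. The polynomial
$h(s):=g(1-s,s\omega)$ then satisfies $h'(s)=-F(s)h(s)$ and $h(1)=1$, that
is,
\[
h(s)=1+\int_s^1F(s_1)\,h(s_1)\,ds_1\,.
\]
Iteration of this equation terminates, because a product of $n+1$ factors
$F$ is zero, and gives $h(0)=\Er$. As $h(0)=g(1,0)=\bra0e^H\ket0$,
equation \eqref{eq.sym} is \eqref{eq.grassa}.

(b) Apply (a) to the reflected matrices \eqref{eq.refl}. Consider the map
from the Grassmann algebra over $R^{\rm op}$ to the one over $R$ that
reverses products and exchanges $\psibar_i$ with $\psi_{n+1-i}$. It fixes
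\eqref{eq.top} and sends $\psibar N^*\psi$ to $\psibar N\psi$ for every
$n\times n$ matrix $N$. Hence it sends the reflected $\Er$ to $\El$, and
\eqref{eq.grassb} follows from \eqref{eq.star}.

(c) If the $f_k$ commute, the integrand in \eqref{eq.ordexp} is symmetric
in $s_1,\dots,s_r$. The $r$-th term of $\Er$ or $\El$ is then
$\frac1{r!}\big(\int_0^1F(s)\,ds\big)^r$, which gives the first line of
\eqref{eq.plain}. The second line is the same series, since $\omega$
commutes with the $x_j$. If $X$ is row- and $Y$ is
column-pseudo-commutative, the $y_k$ anticommute by
Lemma~\ref{lem.dict}(b) applied to $Y^{\rm T}$, and \eqref{eq.ff}
vanishes. If $B=bI$, then $f_k=b^kf_0$ with $b$ central.

Finally, for a square row-pseudo-commutative matrix $N$ the forms
$(\psibar N)_j$ anticommute. By \eqref{eq.coldet},
$\coldet N^\tau=\sgn(\tau)\coldet N$, and thus $\symdet N=\coldet N$.
Transposition gives the column-pseudo-commutative case.
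\qed

\section{Two counterexamples}
\label{sec.ex}

This section is not needed for the proofs above. It shows that two
features of our statements cannot be removed.

\subsection{The condition on $X$ and $A$}
\label{ssec.ex1}

Let $R$ be the Weyl algebra in $z_1,z_2$, with derivatives
$\partial_1,\partial_2$, over the commutative ring
$\Q[b_1,b_2]/(b_1^2,b_2^2)$. Put $\epsilon:=b_1b_2\ne0$ and
\[
X=\begin{pmatrix}z_1&0\\0&z_2\end{pmatrix},\quad
Y=\begin{pmatrix}\epsilon\,\partial_1\partial_2&0\\0&1\end{pmatrix},\quad
A=\begin{pmatrix}b_2\partial_2&0\\b_1\partial_1&0\end{pmatrix},\quad
B=\begin{pmatrix}b_1&b_2\\0&0\end{pmatrix}.
\]
Each of $X$ and $Y$ has commuting entries. Both sides of \eqref{eq.XY}
vanish unless $k=\ell=1$ and $i=j$, when they equal $-\epsilon\partial_2$
for $i=1$ and $-\epsilon\partial_1$ for $i=2$. The left-hand side of
\eqref{eq.osca} is $\epsilon z_1z_2\partial_1\partial_2$, but the
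right-hand side is
\begin{align*}
&\coldet(XY)+A_{11}(XBY)_{22}-A_{21}(XBY)_{12}\\
&\qquad=\epsilon z_1\partial_1\partial_2z_2-\epsilon\,\partial_1z_1
=\epsilon z_1z_2\partial_1\partial_2-\epsilon\,.
\end{align*}
So \eqref{eq.XA} cannot be omitted from Proposition~\ref{prop.osc}, even
in part (c). By reflection, neither can \eqref{eq.YA}.

\subsection{The ordering of the exponential}
\label{ssec.ex2}

Let $n=3$, and denote by $\mathcal E$ the ordinary exponential in
\eqref{eq.plain}. In top Grassmann degree, $\Er$ and $\mathcal E$ both
contain $\frac16f_0^3+\frac13\omega^2f_2$. Their remaining terms are
respectively $\omega(\frac13f_0f_1+\frac16f_1f_0)$ and
$\frac14\omega(f_0f_1+f_1f_0)$. Hence
\be
\label{eq.diff}
\ber(\Er-\mathcal E)=\frac1{12}\ber\omega\,[f_0,f_1]\,.
\ee
Take for $R$ the Weyl algebra over $\Q$ in two variables $z,w$, and
\[
X=\begin{pmatrix}1&0&0\\0&1&0\\z&0&0\end{pmatrix},\qquad
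Y=\begin{pmatrix}\partial_w&w&0\\0&0&\partial_z\\0&0&0\end{pmatrix},\qquad
A=E_{33}\,,\qquad B=E_{21}\,,
\]
where the $E_{ij}$ are matrix units. The only nonzero commutator between
an entry of $X$ and one of $Y$ is $[X_{31},Y_{23}]=-1$, so \eqref{eq.XY}
holds. Conditions \eqref{eq.XA} and \eqref{eq.YA} hold because $A$ has
central entries. In both $X$ and $Y$, entries in different rows commute,
so both matrices are row-pseudo-commutative. All the hypotheses of
\cite[Proposition~1.4(a)]{CS} are therefore met.

Since $X$ has a zero column, $\coldet X=0$, and the integral of $\Er$
vanishes by \eqref{eq.grassa}. On the other hand
$x_1=\psibar_1+z\psibar_3$, $xB=(\psibar_2,0,0)$,
$\{y_1,y_1\}=2\psi_1\psi_2$ and $\{y_2,y_1\}=\{y_3,y_1\}=0$. By
\eqref{eq.ff},
\[
\omega\,[f_0,f_1]
=-2\,\psibar_3\psi_3\,\psibar_1\psibar_2\,\psi_1\psi_2
=2\,\psibar_1\psi_1\,\psibar_2\psi_2\,\psibar_3\psi_3\,,
\]
and \eqref{eq.diff} gives
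\be
\ber\mathcal E=-\frac16\ \ne\ 0=\coldet X\,\coldet Y\,.
\ee
This value can also be checked directly. Here $f_2=0$ and
$\omega\{f_0,f_1\}=0$, so the integral of $\mathcal E$ is
$\symdet(XY)=\frac16[\partial_w,w]\,[z,\partial_z]=-\frac16$. The
reflection \eqref{eq.refl} turns the example into a counterexample to
\cite[Proposition~1.4(b)]{CS}.

\end{document}
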